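\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\a{\mathbf{a}}
\def\c{\mathbf{c}}
\def\u{\mathbf{u}}
\def\v{\mathbf{v}}
\def\w{\mathbf{w}}
\def\p{\mathbf{p}}
\def\m{\mathfrak{m}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\H{\mathcal{H}}
\def\S{\mathcal{S}}
\def\Z{\mathcal{Z}}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\dist}{dist}

\title{Intrinsic Diophantine Approximation on self-similar sets for arbitrary approximating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

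\begin{abstract}
We study the points of a self-similar set that are well approximated by points with an eventually periodic coding. Baker proved a Khintchine type theorem for these limsup sets, assuming either equal contraction ratios, or an entropy inequality together with monotonicity. We remove these assumptions, replace the similarity dimension by the Hausdorff dimension, and obtain full measure for every self-similar measure, with no separation condition. This follows from a theorem for arbitrary functions on words, in which we characterise the admissible exponents. Under the weak separation condition we give a necessary and sufficient criterion for every approximating function that tends to zero. We also prove zero-full laws for Hausdorff measures and apply them to intrinsic Diophantine Approximation.
\end{abstract}

\section{Introduction}

Intrinsic Diophantine Approximation asks how closely the points of a set $X\subset\R^d$ can be approached by the rational points of $X$. For many self-similar sets, including the middle third Cantor set, the rational points are exactly the points with an eventually periodic coding. Approximation by such points makes sense on every self-similar set. Its metric theory has been developed by Fishman and Simmons \cite{FS}, Tan, Wang and Wu \cite{TWW}, Baker \cite{Baker}, and Daviaud \cite{Dav}. Our aim is to free the Khintchine type theorem of \cite{Baker} from its hypotheses, and to find criteria that are necessary as well as sufficient.

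This section sets up notation and states the results. Section \ref{applications} contains their consequences for rational approximation. The proofs occupy Sections \ref{sec:general}, \ref{sec:wsc} and \ref{sec:mtp}.

\subsection{Background from Fractal Geometry}

An iterated function system (IFS) is a finite family $\Phi=\{\phi_a\}_{a\in\A}$ of similarities of $\R^d$ with ratios $r_a\in(0,1)$. Its self-similar set is the non-empty compact set $X$ with $X=\bigcup_a\phi_a(X)$ \cite{Hut}. We always assume that $X$ is not a single point. We write $\delta=\dim_H X$, and $s$ for the similarity dimension, defined by $\sum_a r_a^s=1$. Thus $0<\delta\le\min\{s,d\}$.

Let $\A^*$ be the set of non-empty finite words. For $\a=a_1\cdots a_n$ put $|\a|=n$, $\phi_\a=\phi_{a_1}\circ\cdots\circ\phi_{a_n}$, $r_\a=r_{a_1}\cdots r_{a_n}$ and $X_\a=\phi_\a(X)$, and let $[\a]\subset\A^\N$ be the corresponding cylinder. The empty word corresponds to the identity map. We write $\omega|n$ for the prefix of length $n$ of $\omega\in\A^\N$, $\sigma$ for the shift, and $\pi(\omega)=\lim_n\phi_{\omega|n}(0)$ for the coding map.

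A probability vector $\p=(p_a)$, always with positive entries, defines a Bernoulli measure $\m_\p$ with $\m_\p([\a])=p_\a:=p_{a_1}\cdots p_{a_n}$, and a self-similar measure $\mu_\p=\pi\m_\p$. When $p_a=r_a^s$ we write $\mu$ for $\mu_\p$. By a theorem of Feng and Hu \cite{FH}, there is a constant $\dim\mu_\p$ such that $\log\mu_\p(B(x,r))/\log r\to\dim\mu_\p$ as $r\to0$, for $\mu_\p$-almost every $x$. Balls are open unless we say otherwise.

Put $b=\min_a r_a$ and $R=\max_a r_a$. Let $\S=\{\phi_\a:\a\in\A^*\}$, regarded as a set of maps, and let $r_\phi$ be the ratio of $\phi$. A word or a map has \emph{level} $k\geq0$ if its ratio lies in $(b^{k+1},b^k]$. Appending a letter raises the level by at most one. Let $\S_k$ be the set of maps of level $k$ in $\S\cup\{\mathrm{id}\}$. We use the \emph{weak separation condition} of \cite{LN,Zer} in the following form: there is $M$ such that
\begin{equation}\label{WSC}
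\#\{\phi\in\S_k:\dist(x,\phi(X))\le b^k\}\le M\qquad\text{for all }x\in\R^d,\ k\ge0.
\end{equation}
This permits distinct words to give the same map. It is implied by the \emph{open set condition}, which asks for a non-empty bounded open set $O$ whose images $\phi_a(O)$ are disjoint subsets of $O$. Under the open set condition distinct words give distinct maps, $\delta=s$, and $\mu$ is a multiple of $\H^s|_X$ \cite{Hut}.

\subsection{Statement of results}

For $\a\in\A^n$ and $0\le l<n$ let $z(\a,l)=\pi(a_1\cdots a_l(a_{l+1}\cdots a_n)^\infty)$. To $\Psi:\A^*\to[0,\infty)$ we associate the set
$$W_\Phi(\Psi)=\bigcap_{N=1}^\infty\bigcup_{n\ge N}\bigcup_{\a\in\A^n}\bigcup_{l=0}^{n-1}B(z(\a,l),\Psi(\a)).$$
Baker's theorem \cite[Theorem 1.1]{Baker} has a convergence part and a divergence part. The convergence part says that $\H^t(W_\Phi(\Psi))=0$ if
\begin{equation}\label{volume}
\sum_{n=1}^\infty\sum_{\a\in\A^n}n\,\Psi(\a)^t
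\end{equation}
converges. The divergence part concerns functions of the form
\begin{equation}\label{special}
\Psi(\a)=\Diam(X_\a)\,g(|\a|),\qquad g:\N\to[0,\infty).
\end{equation}
It says that $\sum_n n\,g(n)^s=\infty$ implies $\mu(W_\Phi(\Psi))=1$, provided either that all the $r_a$ are equal, or that $g$ is non-increasing and the weights $p_a=r_a^s$ satisfy
\begin{equation}\label{entropy}
-\sum_a p_a\log p_a<-2\log\sum_a p_a^2.
\end{equation}
Baker predicted that monotonicity and \eqref{entropy} are both unnecessary \cite[Remark 1.4]{Baker}. We prove this in a stronger form.

\begin{thm}\label{first}
Let $\Phi$ be any IFS, let $g:\N\to[0,\infty)$ be any function, and define $\Psi$ by \eqref{special}. If
$$\sum_{n=1}^\infty n\,g(n)^{\dim_H X}=\infty,$$
then $\mu_\p(W_\Phi(\Psi))=1$ for every $\p$.
\end{thm}

Since $\delta\le s$, this divergence condition follows from Baker's, and it is strictly weaker when $\delta<s$. Theorem \ref{first} is immediate from the case $\beta=\delta$ of the next result, in which $\Psi$ need not have any special form.

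\begin{thm}\label{general}
Let $\Phi$ be any IFS, let $\p$ be a probability vector, and let $\beta>0$. Let $\Lambda_n$ be the supremum of the $\mu_\p$-measures of unions of $n$ balls of radius $n^{-1/\beta}$. The following statements are equivalent:
\begin{enumerate}
\item $\inf_n\Lambda_n>0$.
\item For every $\Psi:\A^*\to[0,\infty)$, and for $\m_\p$-almost every $\omega$ such that
\begin{equation}\label{pathsum}
\sum_{n=1}^\infty n\left(\frac{\Psi(\omega|n)}{r_{\omega|n}}\right)^\beta=\infty,
\end{equation}
there are infinitely many $n$ with
\begin{equation}\label{hit}
\min_{0\le l<n}\|\pi(\omega)-z(\omega|n,l)\|<\Psi(\omega|n).
\end{equation}
\end{enumerate}
Both statements hold if $\beta\ge\dim_H X$ or $\beta>\dim\mu_\p$. Both fail if $\beta<\dim\mu_\p$.
\end{thm}

For general $\Psi$ there is no zero-one law. For example, if the sets $X_a$ are disjoint and $\Psi(\a)$ equals $2\Diam(X_\a)$ when $\a$ begins with a given letter $a$ and $0$ otherwise, then $W_\Phi(\Psi)=X_a$. So one should ask for a description of $W_\Phi(\Psi)$ up to a null set. We obtain one under the weak separation condition. For $\phi\in\S$ put $\Psi(\phi)=\max\{\Psi(\a):\phi_\a=\phi\}$, and let
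$$D_\Psi(x)=\sum_{\substack{\phi\in\S\\ \dist(x,\phi(X))<\Psi(\phi)}}\left(\frac{\Psi(\phi)}{r_\phi}\right)^{\delta}\log\frac1{r_\phi}.$$

\begin{thm}\label{exact}
Suppose that $\Phi$ satisfies the weak separation condition, and let $\Psi:\A^*\to[0,\infty)$ be any function with $\Psi(\a)\to0$ as $|\a|\to\infty$. Then for $\H^\delta$-almost every $x\in X$,
$$x\in W_\Phi(\Psi)\quad\Longleftrightarrow\quad D_\Psi(x)=\infty.$$
\end{thm}

Our last result treats other Hausdorff measures. A dimension function is a continuous non-decreasing $f:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. As in \cite{BV}, $\H^f$ is defined using the radii of covering balls.

\begin{thm}\label{jarnik}
The following statements are true:
\begin{enumerate}
\item Suppose that $\Phi$ satisfies the weak separation condition. Let $\Psi(\a)=\psi(1/r_\a)$, where $\psi:(0,\infty)\to[0,\infty)$ is non-increasing and tends to $0$. Let $f$ be a dimension function with $r^{-\delta}f(r)$ monotonic. Then $\H^f(W_\Phi(\Psi))$ equals $0$ if
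\begin{equation}\label{heightsum}
\sum_{q=1}^\infty q^{\delta-1}f(\psi(q))\log q
\end{equation}
converges, and equals $\H^f(X)$ if it diverges.
\item Suppose that $\Phi$ satisfies the open set condition. Let $\Psi$ be given by \eqref{special} with $g$ arbitrary, and let $t>0$. Then $\H^t(W_\Phi(\Psi)\cap X)$ equals $0$ if \eqref{volume} converges, and equals $\H^t(X)$ if it diverges.
\end{enumerate}
\end{thm}

\begin{remark}
For the functions in Statement 1 of Theorem \ref{jarnik}, Daviaud \cite[Theorem 4.1]{Dav} found the Hausdorff dimension of $W_\Phi(\Psi)$, under the more general asymptotically weak separation condition. Statement 1 determines the measure. Statement 2 shows that, in its setting, Baker's convergence condition is sharp for every exponent $t$. It is the analogue for $W_\Phi(\Psi)$ of a shrinking target theorem that Allen and B\'ar\'any \cite{AB} proved for monotonic $g$.
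\end{remark}

\begin{remark}
If $d=1$ and $\delta<1$, then $\H^\delta(X)>0$ forces weak separation \cite[Corollary 3.2]{FF}. In that case Theorem \ref{exact} covers every IFS for which its conclusion is not vacuous. For general overlapping systems we do not claim a criterion for $\mu_\p(W_\Phi(\Psi))=0$. The sharpness in Theorem \ref{general} refers to \eqref{hit}, where the approximating points come from the coding $\omega$ itself.
\end{remark}

\begin{remark}
Turning a close return of an orbit into an eventually periodic approximation goes back to \cite{BFR,FS}. The proofs in \cite{TWW,Baker} show that a positive proportion of the words of length $n$ have linearly many distinct subwords of logarithmic length, and then use a second moment estimate. Propositions \ref{fresh} and \ref{rich} are stronger relatives of the first step. In place of the second, we localise to the set of points that are never approximated and find a family of events with bounded overlap. The form of \eqref{pathsum} is modelled on L\'evy's conditional Borel--Cantelli lemma. For related work on the shortest distance between points of an orbit, see \cite{KKPT,Zhao}.
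\end{remark}

\noindent\textbf{Notation.} For non-negative quantities, $A\ll B$ means $A\le CB$ with a constant $C$ depending only on $\Phi$, $\p$, $\beta$ and on constants already chosen in terms of them. We write $A\asymp B$ if $A\ll B\ll A$.

\section{Applications to intrinsic Diophantine Approximation}\label{applications}

\subsection{Background}

In this section
\begin{equation}\label{rational}
\phi_a(x)=\frac{x+\mathfrak p_a}{q_a},\qquad \mathfrak p_a\in\mathbb Z^d,\quad q_a\in\mathbb Z,\quad |q_a|\ge2.
\end{equation}
Summing a geometric series shows that $z(\a,l)$ is rational, with a possibly unreduced denominator
$$q(\a,l)=|q_{a_1}\cdots q_{a_l}(q_{a_{l+1}}\cdots q_{a_n}-1)|.$$
Conversely, if $\pi(\omega)$ is rational, then the points $\pi(\sigma^n\omega)$ have a common denominator. Two of them therefore coincide, and $\pi(\omega)=z(\omega|n,l)$ for some $l<n$. Following \cite{FS,Baker}, the \emph{intrinsic denominator} $q_{int}(z)$ of $z\in X\cap\Q^d$ is the least $q(\a,l)$ with $z(\a,l)=z$. Put
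$$W^*_\Phi(\psi)=\{x\in X:\|x-z\|<\psi(q_{int}(z))\text{ for infinitely many }z\in X\cap\Q^d\}.$$

Fishman and Simmons \cite{FS} introduced this height in connection with a question of Mahler \cite{Mah}. Their convergence and divergence conditions did not match, and Tan, Wang and Wu \cite{TWW} closed the gap for the middle third Cantor set. Baker \cite[Theorem 2.3]{Baker} extended their result to all equicontractive systems \eqref{rational}, but his two conditions are no longer complementary when $\delta<s$. Daviaud \cite{Dav} computed $\dim_H W^*_\Phi(\psi)$ on the line for arbitrary $q_a\ge2$.

\subsection{Applications}

\begin{thm}\label{intrinsic}
Let $\Phi$ be as in \eqref{rational}, and let $\psi:(0,\infty)\to[0,\infty)$ be non-increasing and tend to $0$.
\begin{enumerate}
\item If $\sum_q q^{\delta-1}\psi(q)^\delta\log q=\infty$, then $\mu_\p(W^*_\Phi(\psi))=1$ for every $\p$.
\item Suppose that $\Phi$ satisfies the weak separation condition. This includes every system in which the $q_a$ are equal, whatever the overlaps. Let $f$ be a dimension function with $r^{-\delta}f(r)$ monotonic. Then $\H^f(W^*_\Phi(\psi))$ equals $0$ if \eqref{heightsum} converges, and equals $\H^f(X)$ if it diverges.
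\end{enumerate}
\end{thm}

\begin{proof}
Let $\Psi_1(\a)=\psi(2/r_\a)$ and $\Psi_2(\a)=\psi(1/(2r_\a))$. Since $1/2\le r_\a\, q(\a,l)\le2$,
$$W_\Phi(\Psi_1)\setminus\Q^d\subset W^*_\Phi(\psi)\subset W_\Phi(\Psi_2).$$
Countable sets are null for the measures in question. By condensation, for any fixed $C>0$, the series \eqref{heightsum} converges if and only if
\begin{equation}\label{condensed}
\sum_{k=1}^\infty k\,b^{-k\delta}f(\psi(Cb^{-k}))<\infty.
\end{equation}
So Statement 2 follows from Theorem \ref{jarnik}. If all $q_a$ equal $q$, then the maps of level $k$ have the form $x\mapsto(x+\mathfrak p)/q^k$ with $\mathfrak p\in\mathbb Z^d$, and \eqref{WSC} holds.

Every $\omega$ has a prefix of each level $k\geq1$, and its length is at least $k$. For $\Psi=\Psi_1$ and $\beta=\delta$, this prefix contributes at least $kb^{-k\delta}\psi(2b^{-k-1})^\delta$ to \eqref{pathsum}. So Statement 1 follows from Theorem \ref{general}.
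\end{proof}

The reduced denominator of $z$ is at most $q_{int}(z)$. The divergence statements therefore also hold for the usual height.

\section{Proof of Theorem \ref{general}}\label{sec:general}

For fixed $C$, a union of $Cn$ balls of radius $Cn^{-1/\beta}$ is covered by boundedly many unions of $n$ balls of radius $n^{-1/\beta}$. Its measure is thus at most a constant multiple of $\Lambda_n$. In particular Statement 1 of Theorem \ref{general} is unaffected by conjugating $\Phi$ with a dilation. The same is clear for our other statements, so for the rest of the paper we assume that $\Diam(X)=1$.

\subsection{Technical preliminaries}

For $\w\in\A^*$ let $y_\w\in X_\w$ be the fixed point of $\phi_\w$. For all $x\in\R^d$ and $\a\in\A^n$ we have
\begin{equation}\label{fixed}
(1-R)\|x-y_\w\|\le\|x-\phi_\w(x)\|,\qquad z(\a,l)=\phi_\a(y_{a_{l+1}\cdots a_n}).
\end{equation}
The next lemma is known; see \cite{Fal} and \cite[Proposition 2.2]{FL}.

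\begin{lemma}\label{basic}
For $0<r\le1$, the set $X$ can be covered by $\ll r^{-\delta}$ balls of radius $r$. Moreover, there is $\alpha>0$ such that $\mu_\p(B(x,r))\ll r^\alpha$ for all $x$ and $r$.
\end{lemma}

\begin{proof}
Let $r<1$, and take $m$ points of $X$ with mutual distances greater than $2r$. Each lies in a set $X_\a$ with $br<r_\a\le r$, and these sets are disjoint. The corresponding maps generate a strongly separated self-similar subset of $X$, so $m(br)^\delta\le1$. This proves the first claim.

Choose $n$ such that two of the sets $X_\a$, $\a\in\A^n$, are disjoint. Every small enough ball misses one of them. Hence $u(r)=\sup_x\mu_\p(B(x,r))$ satisfies $u(r)\le(1-\min_a p_a^n)\,u(b^{-n}r)$ for small $r$. Iterating proves the second claim.
\end{proof}

In this section we write $\P=\m_\p$ and $x_n=\pi(\sigma^n\omega)$, and $\F_n$ is the $\sigma$-algebra generated by $\omega|n$. Thus $x_n$ has law $\mu_\p$ and is independent of $\F_n$.

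\begin{lemma}\label{short}
Let $\u$ be a fixed word of length $i\ge0$, let $j,l\ge0$ with $(i,j)\ne(0,l)$, and let $\varepsilon>0$. Then
$$\P(\|\phi_\u(x_l)-x_j\|\le\varepsilon)\ll
\begin{cases}
\varepsilon^\alpha&\text{if }j\ge l\text{ or }i=0,\\
\varepsilon^\alpha+R^{\alpha\max\{i,l-j\}}&\text{otherwise.}
\end{cases}$$
\end{lemma}

\begin{proof}
If $j\ge l$, then $x_l=\phi_\w(x_j)$, where $\w=\omega_{l+1}\cdots\omega_j$ is independent of $x_j$. The word $\u\w$ is non-empty, and by \eqref{fixed} the event places $x_j$ within $\varepsilon/(1-R)$ of $y_{\u\w}$. Condition on $\w$ and apply Lemma \ref{basic}. The case $i=0$ follows by exchanging $j$ and $l$.

Now let $j<l$. The event places $x_j$ within $\varepsilon$ of $X_\u$, so it has probability $\ll(\varepsilon+R^i)^\alpha$. Also $x_j=\phi_\w(x_l)$, where $\w=\omega_{j+1}\cdots\omega_l$ is independent of $x_l$. Condition on $x_l$. If the event occurs, then $X_\w$ lies in the closed ball of radius $\varepsilon+R^{l-j}$ about $\phi_\u(x_l)$. The total weight of such words $\w$ is at most the $\mu_\p$-measure of this ball, which is $\ll(\varepsilon+R^{l-j})^\alpha$. Take the smaller of the two bounds.
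\end{proof}

\begin{lemma}\label{azuma}
Let $1\le H\le k$ be integers and let $(\G_l)$ be a filtration. For $0\le l<k$, let $Y_l$ be $\G_{l+H}$-measurable with values in $[0,1]$. Then for $\eta>0$,
$$\P\Big(\Big|\sum_{l<k}\big(Y_l-\E(Y_l\mid\G_l)\big)\Big|>\eta k\Big)\le2He^{-\eta^2k/(4H)}.$$
\end{lemma}

\begin{proof}
The terms in one residue class modulo $H$ are at most $2k/H$ martingale differences, each bounded by $1$. By the Azuma--Hoeffding inequality, their sum exceeds $\eta k/H$ in modulus with probability at most $2e^{-\eta^2k/(4H)}$. Sum over the classes.
\end{proof}

\subsection{Proof that Statement 1 implies Statement 2}

Assume Statement 1 and fix $\Psi$. We first discretise the problem. Let $G_n$ consist of $0$ and the integer powers of $2$ in $[n^{-3/\beta},n^{-1/\beta}]$. Put
$$t_n=\frac{1-R}{\sqrt d+3}\cdot\frac{\Psi(\omega|n)}{r_{\omega|n}},$$
and let $g_n$ be the largest element of $G_n$ not exceeding $t_n$. Then $g_n$ is $\F_n$-measurable and $\min\{1,nt_n^\beta\}\ll ng_n^\beta+n^{-2}$. Hence \eqref{pathsum} implies $\sum_n ng_n^\beta=\infty$.

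Let $h_n$ be the least positive integer with $R^{h_n}\le n^{-3/\beta}$. Fix $o\in X$. For a word or sequence $\v$ of length at least $h_n$, put $\pi_n(\v)=\phi_{v_1\cdots v_{h_n}}(o)$. Let $E_n$ be the event that $g_n>0$ and that, for some $0\le l<n/2$, the points $\pi_n(\sigma^n\omega)$ and $\pi_n(\sigma^l\omega)$ lie in the same half-open dyadic cube of side $g_n$. Then $E_n\in\F_{n+h_n}$. On $E_n$ we have $\|x_n-x_l\|\le(\sqrt d+2)g_n$, which gives \eqref{hit} by \eqref{fixed}. It therefore suffices to prove, for each $N$, that
\begin{equation}\label{goal}
\sum_n ng_n^\beta<\infty\quad\text{almost surely on }F_N:=\bigcap_{m\ge N}E_m^c.
\end{equation}

The radii $g_m$ may depend on the past in any way. We deal with this by a union bound over all their possible recent values. Let $n$ be large, and write $h=h_n$ and $k=\lceil n/2\rceil$. Let $\xi_j=\omega_{j+1}\cdots\omega_{j+h}$, and let $\nu$ be the common law of the $\xi_j$ on $\A^h$.

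A \emph{configuration} at time $n$ consists of a word $\u\in\A^h$ and numbers $\gamma_i\in G_{n-i}$ for $0\le i\le h$, with $\gamma_0>0$. There are $\exp(O(\log n\log\log n))$ configurations. Given one, let $\u_i$ be the suffix of $\u$ of length $i$. For $0\le i\le h$ and $0\le j<k$, let $U_{i,j}$ be the set of $\v\in\A^h$ such that
$$\pi_{n-i}(\u_i\v)\text{ and }\pi_{n-i}(\xi_j)\text{ lie in the same dyadic cube of side }\gamma_i.$$
If $\gamma_i=0$ or $j\ge(n-i)/2$, we set $U_{i,j}=\emptyset$ instead. For a fixed configuration, $U_{i,j}$ is a function of $\xi_j$ alone.

The preimages under $\pi_n$ of the dyadic cubes of side $\gamma_0$ partition $\A^h$ into \emph{cells}, and $Q_j:=U_{0,j}$ is the cell containing $\xi_j$. For a positive integer $L$ put
$$Q=\bigcup_{j<k}Q_j,\qquad U=\bigcup_{j<k}\ \bigcup_{L\le i\le h}U_{i,j}.$$

\begin{prop}\label{fresh}
There are $L\in\N$ and $\eta,c>0$ such that almost surely, for all large $n$ and every configuration at time $n$,
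$$\nu(Q\cup U)\le\eta\quad\Longrightarrow\quad\nu(Q\setminus U)\ge c\,n\gamma_0^\beta.$$
\end{prop}

\begin{proof}
Let $\eta=\frac1{100}\inf_m\Lambda_m$ and fix a configuration. We establish three assertions. In each case Lemma \ref{azuma} bounds the probability of failure by $6he^{-\eta^2k/(12h)}$, uniformly in the configuration. This bound remains summable in $n$ after multiplication by the number of configurations. So almost surely all three assertions hold for all large $n$ and all configurations.

\medskip
\noindent\textbf{Step 1: heavy cells.} By Statement 1, some $\lceil\gamma_0^{-\beta}\rceil$ balls of radius $\gamma_0$ cover a set of $\mu_\p$-measure at least $50\eta$. Since $\|\pi_n(\xi_j)-x_j\|\le\gamma_0$, some collection of at most $C\gamma_0^{-\beta}$ cells has total $\nu$-measure at least $50\eta$, where $C$ depends only on $d$. Call a cell \emph{heavy} if its measure is at least $\eta\gamma_0^\beta/C$. The heavy cells have total measure at least $49\eta$. Lemma \ref{azuma}, with $\G_l=\F_l$ and $H=h$, gives the first assertion: $Q_l$ is heavy for at least $48\eta k$ indices $l<k$.

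\medskip
\noindent\textbf{Step 2: nearby indices.} Call $l<k$ \emph{bad} if $Q_l$ meets some $U_{i,j}$ with
$$|j-l|<h,\qquad i\in\{0\}\cup[L,h],\qquad (i,j)\ne(0,l).$$
Suppose that $\v\in Q_l\cap U_{i,j}$. Then each of the distances
$$\|x_l-\pi_n(\v)\|,\qquad\|\phi_{\u_i}(\pi_n(\v))-\pi_{n-i}(\u_i\v)\|,\qquad\|\pi_{n-i}(\u_i\v)-x_j\|$$
is $\ll n^{-1/\beta}$, and so $\|\phi_{\u_i}(x_l)-x_j\|\ll n^{-1/\beta}$. By Lemma \ref{short},
$$\P(l\text{ is bad})\ll h^2n^{-\alpha/\beta}+\sum_{m\ge L}mR^{\alpha m}.$$
Fix $L$ so that this probability is at most $\eta$ for all large $n$. Whether $l$ is bad depends only on the letters in positions $l-h+2,\dots,l+2h-1$. Lemma \ref{azuma}, with $\G_l=\F_{\max\{l-h,0\}}$ and $H=3h$, gives the second assertion: at most $2\eta k$ indices are bad.

\medskip
\noindent\textbf{Step 3: distant indices.} Put
$$V_j=Q_j\cup\bigcup_{L\le i\le h}U_{i,j},\qquad V_l^-=\bigcup_{0\le j\le l-h}V_j,\qquad V_l^+=\bigcup_{l+h\le j<k}V_j,$$
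and let $Y_l^\pm=\nu(V_l^\pm\cap Q_l)/\nu(Q_l)$. The set $V_l^-$ is determined by $\omega|l$, and $\xi_l$ is independent of $\F_l$. Hence
$$\E(Y_l^-\mid\F_l)=\nu(V_l^-)\le\nu(Q\cup U).$$
Also $Y_l^-$ is $\F_{l+h}$-measurable, so Lemma \ref{azuma} applies with $H=h$. In the same way, $V_l^+$ is determined by the letters after position $l+h$, and $Y_l^+$ by the letters after position $l$. So the lemma applies to the $Y_l^+$ taken in reverse order. This gives the third assertion:
\begin{equation}\label{distant}
\sum_{l<k}(Y_l^-+Y_l^+)\le2k\,\nu(Q\cup U)+2\eta k.
\end{equation}

Suppose that the three assertions hold and that $\nu(Q\cup U)\le\eta$. By \eqref{distant}, at most $8\eta k$ indices have $Y_l^-+Y_l^+\ge1/2$. So there are at least $38\eta k$ indices $l$ that are not bad, have $Q_l$ heavy, and have $Y_l^-+Y_l^+<1/2$. For such an $l$, the set $Q_l\setminus(V_l^-\cup V_l^+)$ has measure at least $\eta\gamma_0^\beta/(2C)$. It is disjoint from $U$ and from every $Q_j$ with $j\ne l$. Summing over these $l$ proves the proposition.
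\end{proof}

We now prove \eqref{goal}. For $n\ge N$ let
$$E_n^*=E_n\setminus\bigcup_{N\le m\le n-L}E_m.$$
If $n_0\geq N$ is the first index with $\omega\in E_{n_0}$, then $\omega\in E_n^*$ is possible only for $n_0\le n<n_0+L$. Hence $\sum_n\P(E_n^*)\le L$, and so
\begin{equation}\label{finite}
\sum_{n\ge N}\P(E_n^*\mid\F_n)<\infty\quad\text{almost surely.}
\end{equation}
By martingale convergence, $\P(F_N^c\mid\F_n)\to0$ almost surely on $F_N$. Fix $\omega\in F_N$ for which this limit, \eqref{finite} and Proposition \ref{fresh} all hold.

Let $n$ be large with $g_n>0$; in particular $n-h\ge N$ and $k+h\le n$. Take the configuration $\u=\omega_{n-h+1}\cdots\omega_n$, $\gamma_i=g_{n-i}$. The sets $U_{i,j}$ are then determined by $\omega|n$. Within the cylinder $[\omega|n]$, the event $E_{n-i}$ occurs precisely when $\xi_n\in\bigcup_jU_{i,j}$. The events $E_m$ with $N\le m<n-h$ belong to $\F_n$ and do not contain $\omega$, so they miss this cylinder. Consequently, at $\omega$,
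$$\nu(Q\cup U)\le\P(F_N^c\mid\F_n)\le\eta
\qquad\text{and}\qquad
\P(E_n^*\mid\F_n)=\nu(Q\setminus U).$$
Proposition \ref{fresh} gives $\P(E_n^*\mid\F_n)\ge c\,ng_n^\beta$, and \eqref{goal} follows from \eqref{finite}.

\subsection{The remaining assertions}

Suppose that Statement 1 fails. Each $\Lambda_n$ is positive, so there is an infinite set $J$ with $\sum_{n\in J}\Lambda_n<\infty$. Let $\Psi(\a)=r_\a|\a|^{-1/\beta}$ if $|\a|\in J$, and $\Psi(\a)=0$ otherwise. Then \eqref{pathsum} holds for every $\omega$. For $n\in J$, the event \eqref{hit} requires $x_n$ to lie in one of $n$ balls of radius $n^{-1/\beta}$ determined by $\omega|n$. Its probability is at most $\Lambda_n$. By the Borel--Cantelli lemma, Statement 2 fails.

If $\beta\ge\delta$, then by Lemma \ref{basic} the set $X$ is covered by $\ll n$ balls of radius $n^{-1/\beta}$, so Statement 1 holds.

If $\beta>\dim\mu_\p$, there are $r_0>0$ and a set $K$ of measure at least $1/2$ such that $\mu_\p(B(x,r))\ge r^\beta$ for $x\in K$ and $r<r_0$. A maximal $r$-separated subset of $K$ then has $\ll r^{-\beta}$ points, and again Statement 1 holds.

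Finally let $\beta<\beta'<\dim\mu_\p$ and $\varepsilon>0$. There is $r_0>0$ such that, for $x$ outside a set of measure $\varepsilon$, we have $\mu_\p(B(x,r))\le r^{\beta'}$ for all $r<r_0$. So $\Lambda_n\le\varepsilon+n(2n^{-1/\beta})^{\beta'}$ for large $n$, and $\Lambda_n\to0$. This completes the proof of Theorem \ref{general}. \qed

\section{Proof of Theorem \ref{exact}}\label{sec:wsc}

In this section we assume \eqref{WSC}. The measure $\H^\delta|_X$ need not be one of the $\mu_\p$, so we argue directly in $\R^d$.

\subsection{Technical preliminaries}

The first lemma is known \cite{Zer,FHOR}. We include a short proof.

\begin{lemma}\label{regular}
We have $0<\H^\delta(X)<\infty$. The probability measure $\lambda=\H^\delta|_X/\H^\delta(X)$ satisfies $\lambda(B(x,r))\ll r^\delta$ for all $x$ and $r$, and $\lambda(B(x,r))\gg r^\delta$ for $x\in X$ and $r\le1$.
\end{lemma}

\begin{proof}
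Finiteness follows from Lemma \ref{basic}. Cover $X$ by finitely many balls of radii $t_j<b$. By \eqref{WSC}, there is a finite set $\mathcal T\subset\S$ with $X=\bigcup_{\phi\in\mathcal T}\phi(X)$ and $\sum_{\phi\in\mathcal T}r_\phi^\delta\ll\sum_jt_j^\delta$. Since $X$ is the self-similar set of $\mathcal T$, we have $\sum_{\phi\in\mathcal T}r_\phi^\delta\ge1$. Thus $\H^\delta(X)>0$. Now $\lambda(\phi(X))=r_\phi^\delta$ for all $\phi\in\S$. The upper bound follows from \eqref{WSC}. The lower bound holds because $B(x,r)$ contains some $\phi(X)$ with $r_\phi\gg r$.
\end{proof}

Let $\Z_k$ be the set of points $z(\a,l)$ with $\a$ of level at most $k$.

\begin{lemma}\label{count}
Each $z\in\Z_k$ is the unique solution of an equation $\phi^{-1}(z)=\chi^{-1}(z)$, where $\phi\in\S_k$, $\chi\in\S_i$ for some $i\le k$, and $z\in\phi(X)\subset\chi(X)$. A closed ball of radius $b^k$ contains at most $M^2(k+1)$ points of $\Z_k$.
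\end{lemma}

\begin{proof}
Since $z(\a,l)=z(\a a_{l+1},l+1)$, we may write $z=z(\a,l)$ with $\a$ of level exactly $k$. Take $\phi=\phi_\a$ and $\chi=\phi_{a_1\cdots a_l}$. The solution is unique because $r_\phi<r_\chi$. If $z$ lies in a given closed ball of radius $b^k$, then \eqref{WSC} leaves at most $M$ choices for $\phi$ and $M(k+1)$ for $\chi$.
\end{proof}

\begin{lemma}\label{sparse}
There is a constant $C_1\ge1$ with the following property. Let $k,m\ge1$ and $0<\rho<1$. For $0\le i<k$, let $P_i$ be a finite set with at most $m$ points in any closed ball of radius $b^i$. Put
$$T(x)=\#\{i<k:\dist(x,P_i)\le\rho b^i\},\qquad\theta=C_1m\rho^\delta,\qquad h=\left\lceil\frac{\log\rho}{\log b}\right\rceil.$$
Then $\lambda(T\ge2\theta k)\ll e^{-\theta k/(3h)}$.
\end{lemma}

\begin{proof}
Let $A_i=\{x:\dist(x,P_i)\le\rho b^i\}$. Choose $C_0$ such that every closed ball of radius $t$ has measure at most $C_0t^\delta$. We claim that if $i_1<\dots<i_q$ have consecutive gaps at least $h$, and $B$ is a closed ball of radius $t\ge b^{i_1}$, then
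\begin{equation}\label{product}
\lambda(B\cap A_{i_1}\cap\dots\cap A_{i_q})\le C_0\theta^qt^\delta.
\end{equation}
For $q=0$ this holds for every $t$. For $q\geq1$, Lemma \ref{regular} shows that $B\cap X$ is covered by $\ll(t/b^{i_1})^\delta$ balls of radius $b^{i_1}$. So, for a suitable $C_1$, it meets at most $C_1m(t/b^{i_1})^\delta$ of the closed balls that make up $A_{i_1}$. These have radius $\rho b^{i_1}\ge b^{i_1+h}$. Applying the case $q-1$ to each of them proves \eqref{product}.

Let $T_j$ count the indices in $T$ that are congruent to $j$ modulo $h$, and let $k_j$ be the number of $i<k$ in this class. Expanding $2^{T_j}=\prod_{i\equiv j}(1+\mathbf 1_{A_i})$ and using \eqref{product} with $B\supset X$ and $t=1$ gives $\int2^{T_j}\,d\lambda\le C_0(1+\theta)^{k_j}$. By H\"older's inequality, $\int2^{T/h}\,d\lambda\le C_0e^{\theta k/h}$. Markov's inequality completes the proof, since $2\log2-1>1/3$.
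\end{proof}

Given $\varepsilon\in(0,b)$ and $L\in\N$, put $\Delta_k=\varepsilon b^kk^{-1/\delta}$. Call a word $\a$ of level $k>L$ \emph{rich} if there is a set $Z(\a)\subset\{z(\a,l):0\le l<|\a|\}$ such that
\begin{enumerate}
\item[(i)] $\#Z(\a)\ge k/8$;
\item[(ii)] distinct points of $Z(\a)$ are at distance at least $\Delta_k$;
\item[(iii)] every point of $Z(\a)$ is at distance at least $\Delta_k/2$ from $\Z_{k-L}$.
\end{enumerate}

\begin{prop}\label{rich}
One can choose $\varepsilon$ and $L$ so that, for $\lambda$-almost every $x$, all but finitely many of the words $\a$ with $x\in X_\a$ are rich.
\end{prop}

\begin{proof}
\textbf{Step 1: many separated points.} Apply Lemma \ref{sparse} with $P_i=\Z_i$, $m=M^2k$ and $\rho=(8C_1M^2k)^{-1/\delta}$. Then $\theta=1/8$ and $h=O(\log k)$. By the Borel--Cantelli lemma, for almost every $x$ and all large $k$ there are at least $k/4$ indices $i<k/2$ with
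\begin{equation}\label{far}
\dist(x,\Z_i)>\rho b^i.
\end{equation}
Let $\a=a_1\cdots a_n$ be any word of level $k$ with $x\in X_\a$. Let $l_i$ be the length of its shortest prefix of level $i$, and put $u_i=\phi_{a_1\cdots a_{l_i}}^{-1}(x)$. Suppose that $j<i$ and that $i$ satisfies \eqref{far}. With $\w=a_{l_j+1}\cdots a_{l_i}$, we have $u_j=\phi_\w(u_i)$ and $\phi_{a_1\cdots a_{l_i}}(y_\w)\in\Z_i$. So $\|u_i-y_\w\|>\rho$, and \eqref{fixed} gives $\|u_i-u_j\|\ge(1-R)\rho$.

For $i<k/2$, both $u_i$ and $\phi_\a^{-1}(z(\a,l_i))$ lie in $X_{a_{l_i+1}\cdots a_n}$. This set has diameter at most $b^{k/2-1}=o(\rho)$. So for large $k$ we obtain at least $k/4$ points $z(\a,l_i)$ with mutual distances at least $b^{k+1}(1-R)\rho/2$. Choose $\varepsilon$ so that this quantity equals $\Delta_k$.

\medskip
\noindent\textbf{Step 2: few points of lower level.} Now put $\rho=7b^{L-1}$, with $L$ so large that $\rho<1$ and $2C_1M^3\rho^\delta\le1/8$. We claim that for almost every $x$ and all large $k$,
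\begin{equation}\label{few}
\#(\Z_{k-L}\cap B(x,2b^k))\le k/8.
\end{equation}
Fix a finite $b^{L-1}$-dense subset $Y$ of $X$. For each $y\in Y$, apply Lemma \ref{sparse} to the sets $P_i(y)=\{\chi(y):\chi\in\S_i\}$, with $m=M$. For almost every $x$, all large $k$ and all $y\in Y$, we get
\begin{equation}\label{visits}
\#\{i<k:\dist(x,P_i(y))\le\rho b^i\}\le2C_1M\rho^\delta k.
\end{equation}

To each point $z$ counted in \eqref{few} assign a pair $(\phi,\chi)$ as in Lemma \ref{count}, with $\phi\in\S_{k-L}$. The pair determines $z$. Since $2b^k\le b^{k-L}$, there are at most $M$ possibilities for $\phi$. Fix one. The corresponding points $\phi^{-1}(z)$ form a subset of $X$ of diameter at most $4b^{L-1}$, so they all lie within $5b^{L-1}$ of a single $y\in Y$. If $\chi$ has level $i\le k-L$, then the identity $z=\chi(\phi^{-1}(z))$ gives
$$\|x-\chi(y)\|\le2b^k+5b^{L-1}b^i\le\rho b^i.$$
Thus $i$ is counted in \eqref{visits}, and by \eqref{WSC} there are at most $M$ choices of $\chi$ for each $i$. The number of pairs is at most $2C_1M^3\rho^\delta k\le k/8$, which proves \eqref{few}.

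Finally, discard those points from Step 1 that are at distance less than $\Delta_k/2$ from $\Z_{k-L}$. Only elements of $\Z_{k-L}\cap B(x,2b^k)$ can cause a point to be discarded, and each removes at most one. At least $k/8$ points remain.
\end{proof}

\subsection{Proof of the criterion}

Changing finitely many values of $\Psi$, we may assume that $\Psi\le1$. We ignore the maps with $\Psi(\phi)=0$. For the other $\phi\in\S$ put
$$U_\phi=X\cap\bigcup_{\a:\,\phi_\a=\phi}\ \bigcup_{l<|\a|}B(z(\a,l),\Psi(\a)),\qquad V_\phi=\{x\in X:\dist(x,\phi(X))<\Psi(\phi)\},$$
and $w_\phi=(\Psi(\phi)/r_\phi)^\delta\log(1/r_\phi)$. A point of $X$ belongs to $W_\Phi(\Psi)$ exactly when it lies in infinitely many $U_\phi$, and $D_\Psi=\sum_\phi w_\phi\mathbf 1_{V_\phi}$ on $X$. If $\phi\in\S$ has level $k$, then $\log(1/r_\phi)\asymp k+1$.

Let $B_\phi$ be a ball of radius $2(r_\phi+\Psi(\phi))$ centred in $\phi(X)$. Then $U_\phi\subset V_\phi\subset B_\phi$, and $\lambda(V_\phi)\asymp\lambda(B_\phi)$ by Lemma \ref{regular}. For a Borel set $F\subset X$ and $\eta>0$, let
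$$I(F,\eta)=\{\phi:\lambda(B_\phi\setminus F)\le\eta\lambda(B_\phi)\}.$$
The measure $\lambda$ is doubling and the radii of the $B_\phi$ tend to zero. So the Lebesgue density theorem shows that
\begin{equation}\label{density}
\text{almost every }x\in F\text{ lies in only finitely many }B_\phi\text{ with }\phi\notin I(F,\eta).
\end{equation}

\medskip
\noindent\textbf{The convergence case.} Fix $K\in\N$ and let $F=\{x\in X:D_\Psi(x)\le K\}$. Choose $\eta$ so small that every $\phi\in I:=I(F,\eta)$ satisfies $\lambda(V_\phi\cap F)\ge\lambda(V_\phi)/2\ge r_\phi^\delta/2$. By Lemmas \ref{regular} and \ref{count}, $\lambda(U_\phi)\ll w_\phi r_\phi^\delta$. Therefore
$$\sum_{\phi\in I}\lambda(U_\phi)\ll\sum_{\phi\in I}w_\phi\lambda(V_\phi\cap F)\le\int_FD_\Psi\,d\lambda\le K.$$
The Borel--Cantelli lemma and \eqref{density} give $\lambda(F\cap W_\Phi(\Psi))=0$. Let $K\to\infty$.

\medskip
\noindent\textbf{The divergence case.} Take $\varepsilon$ and $L$ from Proposition \ref{rich}, and fix $N>L$. Let $F$ be the set of $x\in X$ that lie in no $U_\phi$ with $\phi$ of level at least $N$, and in no $X_\a$ with $\a$ a non-rich word of level at least $N$. As $N$ varies, these sets cover almost all of $X\setminus W_\Phi(\Psi)$. It suffices to show that $D_\Psi<\infty$ almost everywhere on $F$.

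Let $I$ be the set of maps in $I(F,\eta)$ of level at least $N$. Let $\phi\in I$ have level $k$, and choose $\a$ with $\phi_\a=\phi$ and $\Psi(\a)=\Psi(\phi)$. If $\eta$ is a small enough constant, then Lemma \ref{regular} gives the following in turn.
\begin{itemize}
\item We have $\Psi(\phi)\le r_\phi$. Otherwise the ball $B(z(\a,0),\Psi(\phi))$, which misses $F$, would carry a fixed proportion of $\lambda(B_\phi)$. Thus $\lambda(B_\phi)\asymp r_\phi^\delta$.
\item The set $X_\a$, which has measure $r_\phi^\delta$, meets $F$. Thus $\a$ is rich.
\item At least $k/16$ points $z\in Z(\a)$ satisfy $\dist(z,F)<\Delta_k/4$. Otherwise $B_\phi\setminus F$ would contain at least $k/16$ disjoint balls $B(z,\Delta_k/4)$, of total measure $\gg k\Delta_k^\delta\asymp r_\phi^\delta$.
\end{itemize}
For each of these points $z$, \emph{select} the ball $B(z,\Psi(\phi)/2)$. Since $F$ misses $U_\phi$, a selected ball satisfies
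\begin{equation}\label{selected}
\Psi(\phi)\le\dist(z,F)<\Delta_k/4.
\end{equation}

We claim that no point lies in more than $LM$ selected balls, counted with multiplicity. The balls selected for one $\phi$ are disjoint. So by \eqref{WSC}, a point lies in at most $M$ selected balls of any one level. Suppose that two selected balls $B(z,\Psi(\phi)/2)$ and $B(z',\Psi(\phi')/2)$ meet, where $\phi$ has level $k$ and $\phi'$ has level at most $k-L$. By \eqref{selected},
$$\|z-z'\|<\tfrac12\dist(z,F)+\tfrac12\dist(z',F)\le\dist(z,F)+\tfrac12\|z-z'\|.$$
Hence $\|z-z'\|<\Delta_k/2$. As $z'\in\Z_{k-L}$, this contradicts (iii), and the claim follows.

The balls selected for $\phi$ have total measure $\gg k\Psi(\phi)^\delta\gg w_\phi\lambda(V_\phi)$. By the claim,
$$\int\sum_{\phi\in I}w_\phi\mathbf 1_{V_\phi}\,d\lambda\ll LM<\infty.$$
By \eqref{density}, for almost every $x\in F$ the sum $D_\Psi(x)$ has only finitely many other terms. So $D_\Psi<\infty$ almost everywhere on $F$. This completes the proof of Theorem \ref{exact}. \qed

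\section{Mass transference and the proof of Theorem \ref{jarnik}}\label{sec:mtp}

We use the following case of the mass transference principle of Beresnevich and Velani \cite[Theorem 3]{BV}.

\begin{thm}\label{MTP}
Let $X$ be compact with $\H^\delta(X\cap B(x,r))\asymp r^\delta$ for $x\in X$ and small $r$. Let $f$ be a dimension function with $r^{-\delta}f(r)$ monotonic. Let $z_i\in X$, and let $\rho_i>0$ tend to $0$. If $\H^\delta$-almost every point of $X$ lies in $\limsup_iB(z_i,f(\rho_i)^{1/\delta})$, then
$$\H^f\Big(X\cap\limsup_iB(z_i,\rho_i)\Big)=\H^f(X).$$
\end{thm}

\begin{proof}[Proof of Statement 1 of Theorem \ref{jarnik}]
By Lemmas \ref{basic} and \ref{count}, $\#\Z_k\ll(k+1)b^{-k\delta}$. The balls coming from words of level $k$ have centres in $\Z_k$ and radii at most $\psi(b^{-k})$. In view of \eqref{condensed}, this proves the convergence case.

In the divergence case put $\Psi'=(f\circ\Psi)^{1/\delta}$. For each $k$, every $x\in X$ lies in $\phi(X)$ for some $\phi\in\S_k$. Hence
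$$D_{\Psi'}(x)\gg\sum_kk\,b^{-k\delta}f(\psi(b^{-k-1}))=\infty.$$
Now apply Theorem \ref{exact} to $\Psi'$, followed by Lemma \ref{regular} and Theorem \ref{MTP}.
\end{proof}

When the ratios $r_a$ differ, Allen and B\'ar\'any \cite{AB} showed that Theorem \ref{MTP} does not suffice for shrinking targets with radii of the form \eqref{special}. Like them, we adapt the Bernoulli measure to the exponent $t$ and construct a mass distribution in the spirit of \cite{BV}. It matters here that Theorem \ref{general} holds for every probability vector.

\begin{proof}[Proof of Statement 2 of Theorem \ref{jarnik}]
The convergence case follows from the natural cover, as in \cite{Baker}. Suppose that \eqref{volume} diverges. If $t>s$, then $\H^t(X)=0$. If $t=s$, apply Theorem \ref{first} to $\mu$. So let $t<s$, and put
$$\Gamma=\sum_ar_a^t>1,\qquad p_a=r_a^t/\Gamma.$$
Our assumption becomes $\sum_nn\Gamma^ng(n)^t=\infty$. We must show that $\H^t(W_\Phi(\Psi)\cap X)=\infty$.

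Let $W_N$ be the union of the balls $B(z(\a,l),\Psi(\a))$ with $|\a|\ge N$. Call a word $\v$ \emph{$(N,\varepsilon)$-useful} if $|\v|\ge N$ and $\v$ has an extension $\v^+$, possibly $\v$ itself, with
$$X_{\v^+}\subset W_N\qquad\text{and}\qquad p_\v\le\varepsilon r_{\v^+}^t.$$

\medskip
\noindent\textbf{Step 1.} We show that for all $N$ and $\varepsilon>0$, $\m_\p$-almost every $\omega$ has an $(N,\varepsilon)$-useful prefix.

Since $\sum_ap_a^2<1$, there is an IFS on $[0,1]$ with ratios $p_a^2$ and disjoint images. Its self-similar set has dimension $1/2$. Its coding map $\tilde\pi$ satisfies $|\tilde\pi(\omega)-\tilde\pi(\omega')|\ge cp_\v^2$ for some $c>0$, where $\v$ is the longest common prefix of $\omega\ne\omega'$. Apply Theorem \ref{general} to this IFS, with $\beta=1/2$ and the function $\a\mapsto c(\varepsilon b^t\Psi(\a)^t)^2$. For every $\omega$, the series \eqref{pathsum} is a positive multiple of $\sum_nn\Gamma^ng(n)^t$.

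Almost every $\omega$ is not eventually periodic. So for almost every $\omega$ there are arbitrarily large $n$, and $l<n$, such that the longest common prefix $\v$ of $\omega$ and $\omega'=\omega_1\cdots\omega_l(\omega_{l+1}\cdots\omega_n)^\infty$ satisfies
$$p_\v<\varepsilon b^t\Psi(\omega|n)^t.$$
Note that $|\v|\ge n$. Take $n\ge N$ with $\Gamma^{-n}\le\varepsilon$. Let $\v^+$ be the shortest prefix of $\omega'$ that extends $\v$ and has $r_{\v^+}<\Psi(\omega|n)$. Then $X_{\v^+}\subset B(\pi(\omega'),\Psi(\omega|n))\subset W_N$. If $\v^+\ne\v$, then $r_{\v^+}\ge b\Psi(\omega|n)$. If $\v^+=\v$, then $p_\v\le\Gamma^{-n}r_\v^t$. In both cases $p_\v\le\varepsilon r_{\v^+}^t$.

\medskip
\noindent\textbf{Step 2.} Fix $\eta>0$. For a word $\c$, possibly empty, let $\mathcal V(\c)$ be the set of $(|\c|+1,\eta p_\c)$-useful extensions of $\c$ that are minimal in the prefix order. Fix a choice of $\v^+$ for each $\v\in\mathcal V(\c)$. By Step 1, the cylinders $[\v]$ with $\v\in\mathcal V(\c)$ partition $[\c]$ up to an $\m_\p$-null set.

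Define a random sequence of words as follows. Start at the empty word. From $\c$, choose $\v\in\mathcal V(\c)$ with probability $p_\v/p_\c$ and move to $\v^+$. Call the words that can be visited \emph{nodes}, and let $\nu$ be the law of the limiting infinite sequence. Then $\pi\nu$ is carried by $X\cap\bigcap_NW_N=X\cap W_\Phi(\Psi)$. For a node $\c$ and $\v\in\mathcal V(\c)$,
\begin{equation}\label{node}
\nu([\v])=\nu([\v^+])=\nu([\c])\,p_\v/p_\c\le\eta r_{\v^+}^t.
\end{equation}

Let $\u$ be a word with $\nu([\u])>0$, and let $\c$ be the longest node that is a prefix of $\u$. If some $\v\in\mathcal V(\c)$ is a prefix of $\u$, then $\u$ is a prefix of $\v^+$, and \eqref{node} gives $\nu([\u])\le\eta r_\u^t$. Otherwise, summing over the $\v\in\mathcal V(\c)$ that extend $\u$ gives
$$\nu([\u])=\nu([\c])\frac{p_\u}{p_\c}=\frac{\nu([\c])}{r_\c^t}\,\Gamma^{|\c|-|\u|}\,r_\u^t.$$
If $\c$ is non-empty, this is at most $\eta r_\u^t$ by \eqref{node}. If $\c$ is empty, it equals $\Gamma^{-|\u|}r_\u^t$. Thus $\nu([\u])\le\eta r_\u^t$ for all sufficiently long words $\u$.

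By the open set condition, a ball of radius $b^k$ meets $X_\u$ for at most $M$ words $\u$ of level $k$. Hence $\pi\nu(B(x,r))\le Mb^{-t}\eta r^t$ for all $x$ and all small $r$. The mass distribution principle shows that $\H^t(W_\Phi(\Psi)\cap X)$ is at least a constant multiple of $1/\eta$. Letting $\eta\to0$ completes the proof.
\end{proof}

\end{document}
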